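\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\br}[1]{\langle #1\rangle}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\Id{\mathrm{Id}}
\def\R{\mathbb{R}}
\def\Sch{\mathcal{S}}
\def\B{\mathcal{B}}
\def\K{\mathcal{K}}
\def\W{\mathcal{W}}
\def\Q{\mathcal{Q}}
\def\A{\mathcal{A}}
\def\mm{\mathfrak{m}}
\def\bb{\mathfrak{b}}
\def\ep{\varepsilon}
\def\vt{\vartheta}

\title{Sharp refined Strichartz estimates for Schr\"odinger equations with $C^{1,1}$ coefficients and potentials at most quadratic at spatial infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

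\begin{document}
\maketitle

\begin{abstract}
We study Schr\"odinger equations whose principal part is an asymptotically flat $C^{1,1}$ metric and whose potential has bounded second derivatives, up to a bounded term. We prove local-in-time $L^pL^q$ Strichartz estimates without loss, endpoint included, outside any neighborhood of the trapped set. We then strengthen them: for $2<q\le p$ and $\theta<1/2-1/q$, a factor $\norm{u_0}_{L^2}^\theta$ of the bound can be replaced by the $\theta$-th power of the largest wave packet coefficient of the solution. The threshold $1/2-1/q$ is optimal for every operator in the class.
\end{abstract}

\section{Introduction}
Let $d\ge1$. This paper concerns space-time bounds, on bounded time intervals, for the solution $u(t)=e^{-itH}u_0$ of
$$
i\partial_tu=Hu,\qquad u(0)=u_0\in L^2(\R^d),
$$
where
$$
H=H_0+V,\qquad H_0=-\frac12\sum_{j,k=1}^d\partial_ja^{jk}(x)\partial_k .
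$$
The matrix $a=(a^{jk})$ is real, symmetric and uniformly elliptic, and $V$ is real. We use only two derivatives of the coefficients.

\begin{assumption}\label{ass}
(1) There is a non-increasing function $\kappa>0$ with $\int_1^\infty\kappa(s)\,ds/s<\infty$ such that
$$
|\partial^\alpha(a(x)-\Id)|\le\kappa(\br x)\br x^{-|\alpha|},\qquad|\alpha|\le2 .
$$
(2) $V=V_1+V_2$, where $\partial^\alpha V_1\in L^\infty$ for $|\alpha|=2$ and $V_2\in L^\infty$.
\end{assumption}

Then $H$ is essentially self-adjoint on $C_0^\infty(\R^d)$; see Section \ref{sec2}. A pair $(p,q)$ is \emph{admissible} if $2\le p,q\le\infty$, $2/p+d/q=d/2$ and $(d,p,q)\ne(2,2,\infty)$. The corresponding Strichartz estimate is
\begin{equation}\label{str}
\norm{u}_{L^p([-T,T];L^q(\R^d))}\le C_T\norm{u_0}_{L^2}.
\end{equation}
For the free equation see Keel-Tao \cite{KT} and the references there. For $a=\Id$ and potentials of at most quadratic growth, \eqref{str} follows from work of Fujiwara \cite{Fu} and Yajima \cite{Ya}. Non-trapping metrics without growing potentials were treated by Staffilani-Tataru \cite{ST}, Robbiano-Zuily \cite{RZ} and Bouclet-Tzvetkov \cite{BT}. Condition (1) comes from Tataru \cite{Ta} and Marzuola-Metcalfe-Tataru \cite{MMT}. The latter paper allows potentials of size $O(\br x^{-2})$ and also gives estimates away from the trapped set.

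Variable coefficients and unbounded potentials were combined by Mizutani \cite{M1}, under the symbol conditions
\begin{equation}\label{symb}
|\partial^\alpha(a-\Id)|\le C_\alpha\br x^{-\mu-|\alpha|},\qquad|\partial^\alpha V|\le C_\alpha\br x^{2-\nu-|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
For $\mu>0$, $\nu\ge1$ and $p>2$ he proved the Strichartz estimate outside a large ball, and \eqref{str} for non-trapping metrics. In \cite{M2} he reached $\nu>0$ and the endpoint, and included magnetic potentials. For $\nu=0$ the estimates of \cite{M2,M3} lose an arbitrarily small number of derivatives, and the lossless exterior estimate is stated in \cite{M2} as an expectation.

One can also try to improve the right-hand side of \eqref{str}. Fix $\phi\in\Sch(\R^d)\setminus\{0\}$. For $z=(y,\xi)\in\R^{2d}$ and $\tau>0$, define the wave packet
$$
\phi^\tau_z(x)=\tau^{-d/4}e^{i\xi\cdot(x-y)}\phi\big(\tau^{-1/2}(x-y)\big),
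$$
and put
$$
\W_T(u)=\sup\big\{|\br{u(t),\phi^\tau_z}|;\ |t|\le T,\ z\in\R^{2d},\ 0<\tau\le1\big\}.
$$
Different choices of $\phi$ give equivalent quantities. We have $\W_T(u)\lesssim\norm{u_0}_{L^2}$, and the ratio can be arbitrarily small. A \emph{refined} Strichartz estimate is one in which $\norm{u_0}_{L^2}$ is replaced by $\W_T(u)^\theta\norm{u_0}_{L^2}^{1-\theta}$. Such estimates underlie the profile decompositions used for the mass-critical nonlinear equation. For the free equation they go back to Bourgain \cite{Bo}, Carles-Keraani \cite{CK} and B\'egout-Vargas \cite{BV}; Wang-Zhang \cite{WZ} studied sharp bounds in terms of packets of one scale for $d=1$. For $a=\Id$ and potentials with bounded derivatives of order two and higher, Jao-Killip-Visan \cite{JKV} and Jao \cite{Jao} proved a refined estimate with some $\theta>0$. Bilinear estimates for $C^{1,1}$ metrics, on time intervals depending on the frequency, are due to Schippa-Tataru \cite{ScT}.

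Our aim is to prove the refined estimate for variable coefficients and unbounded potentials together, and to find the best exponent. Let $k(x,\xi)=\frac12a(x)\xi\cdot\xi$. Its Hamilton vector field $H_k$ is locally Lipschitz and complete. The \emph{trapped set} $\K$ consists of the points $(x,\xi)$, $\xi\ne0$, whose whole trajectory is bounded. Outside a large ball $|x|^2$ is strictly convex along trajectories, so the projection $\pi(\K)\subset\R^d$ is compact. It is empty for a non-trapping metric. Set
$$
\theta(p,q)=\begin{cases}1/2-1/q&\text{if }q\le p,\\ 1/2-1/p&\text{if }p<q,\ d\ge2,\\ 2/q&\text{if }p<q,\ d=1.\end{cases}
$$

\begin{theorem}\label{main}
Let $H$ satisfy Assumption \ref{ass}, and let $\Omega\subset\R^d$ be a closed set disjoint from $\pi(\K)$. Let $T>0$ and let $(p,q)$ be admissible with $q<\infty$.

\noindent\emph{(i)} For all $u_0\in L^2$,
$$
\norm{u}_{L^p([-T,T];L^q(\Omega))}\le C\norm{u_0}_{L^2}.
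$$
\emph{(ii)} If $0<\theta<\theta(p,q)$, then for all $u_0\in L^2$,
\begin{equation}\label{ref}
\norm{u}_{L^p([-T,T];L^q(\Omega))}\le C\,\W_T(u)^\theta\norm{u_0}_{L^2}^{1-\theta}.
\end{equation}
\emph{(iii)} If $\R^d\setminus\Omega$ is bounded, then \eqref{ref} is false for every $\theta>1/2-1/q$.
\end{theorem}

For a non-trapping metric one may take $\Omega=\R^d$. For the diagonal exponent
$$
p=q=p_0:=2(d+2)/d
$$
the threshold is $1/(d+2)$.

\begin{remark}
(1) Assumption \ref{ass} contains \eqref{symb} for all $\mu>0$, $\nu\ge0$. It also admits every Lipschitz potential, with no further smoothness. Remark \ref{examples} shows that the bounds $O(\br x^{-2})$ on $\partial^2a$ and $O(1)$ on $\partial^2V_1$ cannot be relaxed by any unbounded factor.

(2) Subtracting from $u$ its orthogonal projection onto a nearly extremal packet lowers $\norm{u_0}^2_{L^2}$ by at least $c\,\W_T(u)^2$. By iteration, (ii) shows that $u$ is a combination of at most $N$ evolved wave packets, up to an error $CN^{-\theta/2}\norm{u_0}_{L^2}$ in $L^pL^q(\Omega)$.

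(3) Part (i) also holds for $(d,p,q)=(1,4,\infty)$. The Liouville change of variable $y=\int_0^xa^{-1/2}$ reduces $H$ to $-\frac12\partial_y^2$ plus a potential satisfying (2). After mollifying that potential, one applies \cite{Fu} and the Duhamel formula.

(4) We do not decide the borderline case $\theta=1/2-1/q$, and we do not claim that $\theta(p,q)$ is optimal for $p<q$. Metrics with $\mu=0$ in \eqref{symb} are not treated.
\end{remark}

We now describe the proof. Section \ref{sec2} proves local smoothing away from $\pi(\K)$. Section \ref{sec3} replaces $H$ by smooth model operators and proves dispersive estimates for them. On long time scales we obtain these only with a small power loss, which turns out to be harmless. In Section \ref{sec4} we prove (i) in a stronger form, which also locates the time intervals on which $\norm{u(t)}_{L^q}$ is large. The gluing of short-time estimates by local smoothing follows \cite{ST}, and the duality argument with an outgoing solution follows \cite{Ta}.

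Section \ref{sec5} contains the main step, a weighted $L^2$ estimate for the models. We pass from short time scales to long ones in steps of a fixed ratio. In one step the flow is nearly flat, so the refined decoupling theorem of Guth-Iosevich-Ou-Wang \cite{GIOW} applies, in the weighted form found by Carbery-Iliopoulou-Wang \cite{CIW}. At each step we set aside the packets that meet the weight substantially at two separated times, and we show that there are few of them. This is a two-ends argument in the sense of Wolff \cite{Wo}; such arguments were combined with refined decoupling by Wang-Wu \cite{WW}. In Section \ref{sec6} we sum the local estimates, using a variant of the sparse families of Tao \cite{Tao}. As in \cite{JKV}, the time scale is selected first. Section \ref{sec7} contains the counterexamples.

We write $A\lesssim B$ for $A\le CB$, $D=-i\partial$ and $\norm\cdot_q=\norm\cdot_{L^q(\R^d)}$. The Weyl quantization of $b$ is $b^w$. From now on $\lambda,\mu,R$ denote dyadic numbers $\ge1$. We fix a radial $\varphi\in C_0^\infty(\{|\xi|<2\})$ equal to $1$ for $|\xi|\le1$, and put $S_\lambda=\varphi(D/\lambda)$, $\Delta_\lambda=S_\lambda-S_{\lambda/2}$. Finally, $\B^s=\{f;\br x^sf,\br D^sf\in L^2\}$ for $s\ge0$, and $\B^{-s}$ is its dual.

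\section{Local smoothing away from the trapped set}\label{sec2}
Mollifying $V_1$ with an even kernel changes it by a bounded function. So we assume that $\partial^\alpha V_1$ is bounded for all $|\alpha|\ge2$. Replacing $\kappa(s)$ by $\sup_{s'}\min(1,s'/s)\kappa(s')$, we assume that $s\kappa(s)$ is non-decreasing. By a dilation and a time translation, it suffices to prove (i) and (ii) on the time interval $[0,1]$. Time norms refer to this interval unless stated otherwise.

For large $C_0$, the operator $L=H+C_0\br x^2\ge1$ is self-adjoint on $\B^2$ and has form domain $\B^1$. The commutator $[H,L]=C_0[H_0,\br x^2]$ maps $\B^1$ to $\B^{-1}$. By the commutator theorem \cite{FL}, $H$ is essentially self-adjoint, and $e^{-itH}$ is bounded on $\B^1$ locally uniformly in $t$.

A \emph{cut-off system} is a family of functions $\chi_i\in C_0^\infty(\R^d\setminus\pi(\K))$ and dyadic numbers $R_i\ge1$ such that $\br x\approx R_i$ on $\supp\chi_i$, $|\partial^\alpha\chi_i|\le C_\alpha R_i^{-|\alpha|}$, and each value of $R_i$ occurs a bounded number of times. It is \emph{$\delta$-fine} if each $\supp\chi_i$ has diameter at most $\delta R_i$. Every system can be subdivided into a $\delta$-fine one. Every system has an enlargement, that is, a system $(\tilde\chi_i,R_i)$ with $\tilde\chi_i=1$ near $\supp\chi_i$. For $\lambda\ge R_i$ put
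$$
\tau_{\lambda,i}=R_i/\lambda,\qquad B_{\lambda,i}=\Delta_\lambda\chi_i\quad(\lambda>R_i),\qquad B_{R_i,i}=S_{R_i}\chi_i .
$$
Define $\tilde B_{\lambda,i}$ in the same way from $\tilde\chi_i$, and set
$$
\Gamma^{(q)}_{\lambda,i}(t)=\sum_{\mu\ge R_i}\min(\lambda/\mu,\mu/\lambda)\norm{\tilde B_{\mu,i}u(t)}_q .
$$

\begin{proposition}\label{LS}
For every cut-off system,
$$
\sum_\lambda\sup_{i;\,R_i\le\lambda}\tau_{\lambda,i}^{-1}\Big(\norm{B_{\lambda,i}u}^2_{L^2L^2}+\norm{\Gamma^{(2)}_{\lambda,i}}_{L^2}^2\Big)\lesssim\norm{u_0}_2^2 .
$$
\end{proposition}

For related estimates see Doi \cite{Doi} and \cite{MMT}.

\begin{proof}
The bound for $\Gamma^{(2)}$ follows from the bound for $\tilde B$ by Young's inequality. The terms with $\lambda=R_i$ are controlled by conservation of mass. So we consider $\Delta_\lambda\chi_iu$.

\textbf{The exterior region.} For $\psi\in C_0^\infty((0,\infty))$ put $u^\mu=\psi(L/\mu^2)u$. The Helffer-Sj\"ostrand formula gives
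$$
\norm{[H,\psi(L/\mu^2)]g}_2\lesssim\mu\norm{L^{1/2}(L+\mu^2)^{-1}g}_2,
$$
and the right side is square summable in $\mu$. Hence the numbers
$$
c_\mu=\norm{u^\mu}_{L^\infty L^2}+\norm{(i\partial_t-H_0-V_1)u^\mu}_{L^2L^2}
$$
satisfy $\sum c_\mu^2\lesssim\norm{u_0}_2^2$. Also $\norm{u^\mu(t)}_{\B^1}\lesssim\mu c_\mu$.

Let $v=u^\mu$, $\varrho=|x|$ and $X=m(\varrho)\,a\nabla\varrho$, where
$$
m(\varrho)=m_0(\varrho/R)\exp\Big(-C'\int_\varrho^\infty\kappa(s)\frac{ds}s\Big).
$$
Here $m_0$ is smooth and non-decreasing, vanishes on $[0,1/4]$, is constant on $[4,\infty)$, and has $m_0'>0$ on $[1/2,3]$. The time derivative of $\frac12\br{(X\cdot D+D\cdot X)v,v}$ equals
$$
\mathrm{Re}\int\Big(a^{jk}\partial_jX^l\,\partial_kv\,\partial_l\bar v-\frac12(X\cdot\nabla a^{jk})\partial_kv\,\partial_j\bar v\Big)dx
$$
plus terms containing $\nabla\mathrm{div}X$, $X\cdot\nabla V_1$ and the forcing. The time integrals of the latter terms, and the boundary terms, are $O(\mu c_\mu^2)$. If $\nabla_\perp$ is the angular gradient and $R$ is large, the displayed integrand is
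$$
m'|a\nabla\varrho\cdot\nabla v|^2+\frac m\varrho\big(|\nabla_\perp v|^2+O(\kappa)|\nabla v|^2\big)
\ge\Big(\frac12\min\Big(m',\frac m\varrho\Big)-\frac{C\kappa m}\varrho\Big)|\nabla v|^2 .
$$
Take $C'=4C$. For $R\ge R_1$, with $R_1$ large, we obtain
\begin{equation}\label{mor}
\int_0^1\int_{R\le|x|\le2R}|\nabla u^\mu|^2\lesssim R\mu c_\mu^2 .
\end{equation}

Suppose that $\supp\chi_i\subset\{|x|\ge R_1\}$ and $\lambda\ge R=R_i$. By \eqref{mor},
$$
\norm{\Delta_\lambda\chi_iu^\mu}_{L^2L^2}\lesssim\lambda^{-1}(R\mu)^{1/2}c_\mu=\tau_{\lambda,i}^{1/2}(\mu/\lambda)^{1/2}c_\mu .
$$
For $\mu\ge\lambda$ write instead $u^\mu=\mu^{-2}L\tilde u^\mu$, where $\tilde u^\mu$ and $\tilde c_\mu$ are defined with $\psi(s)/s$. This gives the bound
$$
\mu^{-2}\big(\lambda(R\mu)^{1/2}+R^2\big)\tilde c_\mu\lesssim\tau_{\lambda,i}^{1/2}(\lambda/\mu)^{3/2}\tilde c_\mu .
$$
Choose $\psi$ so that $\sum u^\mu=u$. Summing in $\mu$ proves the assertion for all but finitely many $i$.

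\textbf{The remaining compact region.} Let $h=1/\lambda$. Call $z_0\in T^*\R^d\setminus0$ \emph{good} if $\sum_\lambda\lambda\norm{b(x,hD)u}_{L^2L^2}^2\lesssim\norm{u_0}_2^2$ for all smooth $b$ supported in some neighborhood of $z_0$. The same bound then holds on any bounded time interval. Points with $|x|>R_1$ are good. By compactness it remains to show that every $z_0\notin\K$ is good.

The trajectory $z(s)$ through $z_0$ reaches a good point at some time $s_0$, say $s_0>0$. Put
$$
b_s(z)=\chi\big(\eta^{-2}e^{-2C''s}|z-z(s)|^2\big),\qquad0\le s\le s_0 .
$$
Here $\chi$ is non-increasing, equals $1$ near $0$, vanishes on $[1,\infty)$, and $(-\chi\chi')^{1/2}$ is smooth. The constant $C''$ exceeds the Lipschitz constant of $H_k$ near the trajectory, and $\eta$ is small. Then
$$
b_s(\partial_s+H_k)b_s=n_s^2,
$$
where $n_s$ is real and compactly supported, and all its $\xi$-derivatives are Lipschitz in $x$.

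We need only a first order calculus. By Taylor's formula and Schur's test, for $m\in C_0^\infty$ we have $[m(hD),c]=O(h)$ if $c$ is Lipschitz, and $[m(hD),c]=-ih\nabla c\cdot(\nabla m)(hD)+O(h^2)$ if $c\in W^{2,\infty}$. Expanding symbols in Fourier series in $\xi$, we see that products and adjoints of operators with symbols like $n_s$ are given by their principal symbols modulo $O(h)$. With $Q_s=b_s(x,hD)$, we also get $ih[H_0,Q_s]=(H_kb_s)(x,hD)+O(h)$, as forms on the semi-classical space $H^1$.

Let $\zeta\in C_0^\infty(\R^d\setminus0)$ equal $1$ near the $\xi$-supports of all $b_s$, and put $v=\zeta(hD)u$. Then $Q_su=Q_sv$. Only frequencies $\gtrsim\max(\lambda,\mu)$ of $a$ contribute to $Q_sH_0(1-\zeta(hD))\Delta_\mu$, so this operator has norm $O(\min(\lambda/\mu,\mu/\lambda))$. Since $V$ is locally bounded and of polynomial growth, it follows that
$$
\norm{v(t)}_2+\norm{Q_s(i\partial_t-H_0)v(t)}_2\le e_\lambda(t),\qquad\sum_\lambda e_\lambda(t)^2\lesssim\norm{u_0}_2^2 .
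$$
Therefore
$$
\frac d{ds}\norm{Q_sv(t+hs)}_2^2=2\norm{n_s(x,hD)v(t+hs)}_2^2+O\big(he_\lambda(t+hs)^2\big).
$$
Integrate in $s$ and $t$, multiply by $\lambda$ and sum. Since $b_{s_0}$ is supported near a good point and $b_0=1$ near $z_0$, the point $z_0$ is good.
\end{proof}

\section{Wave packets and model operators}\label{sec3}
We take $\hat\phi$ supported in the unit ball and $\norm\phi_2=(2\pi)^{-d/2}$. For every $\tau$,
\begin{equation}\label{res}
g=\int\br{g,\phi_z^\tau}\phi^\tau_z\,dz,\qquad\int|\br{g,\phi_z^\tau}|^2dz=\norm g_2^2 .
\end{equation}
Write $T_zg(x)=e^{i\xi\cdot(x-y)}g(x-y)$ and $\phi_z=\phi^1_z=T_z\phi$. A real symbol $b$ has \emph{size $\ep$ at scale $\tau$} if
$$
|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\,\ep\,\tau^{-1+(|\beta|-|\alpha|)/2},\qquad|\alpha+\beta|\ge2 .
$$
The rescaling $(t,x)\mapsto(\tau t,\tau^{1/2}x)$ reduces scale $\tau$ to scale $1$. We always rescale functions so as to preserve their $L^2_x$ norm.

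Let $U(t,s)$ and $\Phi_{t,s}$ be the propagator and the Hamilton flow of $\frac12|\xi|^2+b(t,x,\xi)$. We recall some facts from Koch-Tataru \cite[Section 4]{KoT}; see also \cite[Sections 1 and 2]{Jao}. Let $r_z(t)$ be the remainder in the first order Taylor expansion of $b(t)$ at $z(t)=\Phi_{t,s}z$. Then, with a real phase $\Theta$,
\begin{equation}\label{gal}
U(t,s)T_zg=e^{i\Theta}T_{z(t)}g(t),\qquad i\partial_tg(t)=\big(\tfrac12D^2+r_z(t)^w\big)g(t),\quad g(s)=g .
\end{equation}
Suppose that $b(t)$ has size $\ep\le1$ at scale $1$. Then $\nabla r_z$ is a sum of coordinate functions times symbols all of whose derivatives are $O(\ep)$. Hence, with $Z=(x,D)$,
\begin{equation}\label{comm}
\norm{[Z^\alpha,r_z^w]g}_2\le C_\alpha\ep\sum_{|\beta|\le|\alpha|}\norm{Z^\beta g}_2 .
\end{equation}
By Gronwall's inequality, $g\mapsto g(t)$ is bounded on $\Sch$, uniformly in $z$ and $|t-s|\le1$. Each seminorm requires only finitely many derivatives of $b$. For the same times,
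\begin{equation}\label{flow}
d\Phi_{t,s}=\begin{pmatrix}\Id&(t-s)\Id\\0&\Id\end{pmatrix}+O(\ep|t-s|).
\end{equation}

\begin{lemma}\label{disp}
Let $\gamma>0$ and $0<\tau\le t$. Suppose that $b(s)$ has size $\ep$ at scale $s+\tau$ for $0\le s\le t$. If $\ep$ is small in terms of $\gamma$, then
$$
\norm{U(t,0)}_{L^1\to L^\infty}\le C_\gamma(t/\tau)^\gamma t^{-d/2}.
$$
\end{lemma}

\begin{proof}
Let $K$ be large. Put $\sigma_j=K^{j-n}(t+\tau)$ for $1\le j\le n$, where $n$ is determined by $\tau<\sigma_1\le K\tau$. Put $t_j=\sigma_j-\tau$ and $t_0=0$. If $\ep$ is small in terms of $K$, the facts above apply on $[t_{j-1},t_j]$ at scale $\sigma_j$, with constants independent of $K$.

Insert \eqref{res} at time $t_j$ and scale $\sigma_j$, with variable $z_j=(y_j,\xi_j)$. Let $(y_j',\xi_j')=\Phi_{t_{j-1},t_j}z_j$. For fixed $x$ and $y_0$, let $e_1,\dots,e_{2n}\in\R^d$ be the vectors
$$
\sigma_j^{-1/2}(y_{j-1}-y_j')\ \ (1\le j\le n),\quad\sigma_{j-1}^{1/2}(\xi_{j-1}-\xi_j')\ \ (2\le j\le n),\quad\sigma_n^{-1/2}(x-y_n).
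$$
The inner product of two packets of consecutive scales is $O(K^{-d/4})$, with rapid decay in the corresponding vectors $e_l$. The first and last packets contribute $\sigma_1^{-d/4}$ and $\sigma_n^{-d/4}$. So the kernel satisfies
$$
|U(t,0)(x,y_0)|\le C^n\sigma_n^{-d/2}\int\prod_{l=1}^{2n}\br{e_l}^{-d-1}dz_1\cdots dz_n .
$$
Put $Y_j=\sigma_j^{-1/2}y_j$, $\Xi_j=\sigma_j^{1/2}\xi_j$ and $\theta_j=(t_j-t_{j-1})/\sigma_j\in[0,1]$. Note that $\theta_n\ge1/2$. By \eqref{flow}, the vectors $e_l$ equal
$$
\theta_j\Xi_j-Y_j,\qquad\Xi_{j-1},\qquad-Y_n,
$$
up to functions with Lipschitz constant $O(K^{-1/2}+C_K\ep)$ in the maximum norm. This linear map has an inverse which is bounded in the maximum norm, uniformly in $n$. Hence $(Y,\Xi)\mapsto e$ is injective with Jacobian at least $C^{-n}$, and the integral is at most $C^n$. Since $n\le1+\log(2t/\tau)/\log K$, it suffices to take $K$ large.
\end{proof}

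We next smooth the coefficients. Let $\tau\ge\lambda^{-2}$, and let $F(x)$ be a real symmetric matrix with $|\partial^\alpha F|\lesssim\ep(\lambda\tau)^{-|\alpha|}$ for $|\alpha|\le2$. With a large constant $C_1$, put
$$
G=\varphi(\tau^{1/2}D)F,\qquad b_{F,\tau}(x,\xi)=\tfrac12\varphi\big(\xi/(C_1\lambda)\big)G(x)\xi\cdot\xi .
$$
Then $|\partial^\alpha G|\lesssim\ep(\lambda\tau)^{-\min(|\alpha|,2)}\tau^{-(|\alpha|-2)_+/2}$. Consequently $b_{F,\tau}$ has size $\ep$ at every scale in $[\lambda^{-2},\tau]$. If $g$ has frequencies $|\xi|\le8\lambda$, the cut-off in $\xi$ has no effect, and
\begin{equation}\label{smooth}
\begin{gathered}
\tfrac12D\cdot FDg-b^w_{F,\tau}g=\tfrac12D\cdot(F-G)Dg+\tfrac18(\partial_j\partial_kG^{jk})g,\\
|\partial^\alpha(F-G)|\lesssim\ep\tau^{-1}\lambda^{|\alpha|-2}\qquad(|\alpha|\le2).
\end{gathered}
\end{equation}
The potential $V_1$ has size $\tau^2$ at any scale $\tau\le1$.

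\subsection*{The local models}
A \emph{standard model of frequency $\Lambda\ge1$} is an operator $P=\frac12D^2+b^w$, with $b$ real and independent of $t$, such that $b$ is a polynomial of degree two in $\xi$ for $|\xi|\le\Lambda$ and
\begin{equation}\label{std}
|\partial_x^\alpha\partial_\xi^\beta b|\le C_{\alpha\beta}\,\delta\,\Lambda^{2-|\beta|-\min(|\alpha|,2)},\qquad|\alpha+\beta|\ge1 .
\end{equation}
Here $\delta$ is a small negative power of $2$, fixed from now on. For such a model we write
$$
U(t)=e^{-itP},\quad S=\varphi(100D/\Lambda),\quad\norm v_X=\norm v_{L^2L^2}+\norm{(i\partial_t-P)v}_{L^2L^2}.
$$
By \eqref{std}, $[P,S]$ is bounded, so $\norm{Sv}_X\lesssim\norm v_X$. The symbol $b$ has size $\delta$ at every scale in $[\Lambda^{-2},2]$. Lemma \ref{disp} with $\tau=t$, and Bernstein's inequality for $|t|\le\Lambda^{-2}$, give
\begin{equation}\label{locdisp}
\norm{SU(t)S}_{L^1\to L^\infty}\lesssim|t|^{-d/2},\qquad|t|\le1 .
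\end{equation}

\begin{lemma}\label{local}
Consider a $\delta$-fine system. Let $\lambda\ge R_i$ and $\tau=\delta\tau_{\lambda,i}\ge\lambda^{-2}$. Let $v=\Psi\chi_iu$ with $\Psi=S_\lambda$ or $\Delta_\lambda$. There is an operator $P$ such that $(i\partial_t-P)v=f_1+f_2$ with
$$
\norm{f_1(t)}_q\lesssim\tau^{-1}\Gamma^{(q)}_{\lambda,i}(t)\quad(2\le q<\infty),\qquad\norm{f_2(t)}_2\lesssim\norm{\chi_iu(t)}_2 .
$$
After rescaling $\tau$ to $1$ and making a uniformly bounded and invertible linear change of variables, $P$ is a standard model and $v=Sv$.
\end{lemma}

\begin{proof}
Let $R=R_i$ and $x_i\in\supp\chi_i$. Put
$$
F=\varphi\Big(\frac{x-x_i}{2\delta R}\Big)(a-a(x_i)),\qquad V^i=\varphi\Big(\frac x{CR}\Big)V_1,
$$
where $C$ is so large that $V^i=V_1$ on $\supp\chi_i$. Since $\lambda\tau=\delta R$, the smoothing above applies with $\ep=\delta$. Set
$$
P_0=\tfrac12D\cdot a(x_i)D+b^w_{F,\tau},\qquad P=P_0+V^i .
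$$
Rescale and transform $a(x_i)$ to $\Id$. The last assertion then holds with $\Lambda$ a constant multiple of $\lambda\tau^{1/2}$, if $C_1$ is large in terms of the ellipticity constant. Here we use $|\nabla V^i|\lesssim R\le\lambda$.

Take $f_2=[\Psi,V^i]\chi_iu+\Psi\chi_iV_2u$, which obeys the stated bound. With $H^i=\frac12D\cdot(a(x_i)+F)D$, we have $f_1=\mathcal R\tilde\chi_iu$, where
$$
\mathcal R=\Psi[\chi_i,H^i]+[\Psi,H^i]\chi_i+(H^i-P_0)\Psi\chi_i .
$$
This operator satisfies
$$
\norm{\mathcal Rg}_q\lesssim R^{-1}\norm g_{W^{1,q}},\qquad\norm{\mathcal R\partial_jg}_q\lesssim\lambda^2R^{-1}\norm g_q .
$$
For the first term, note that $[\chi_i,H^i]=c\cdot\nabla+\frac12\mathrm{div}\,c$ with $\norm c_{W^{2,\infty}}\lesssim R^{-1}$. For the second, the kernel of $[\Psi,F]$ has the form $\lambda^d\psi(\lambda(x-y))(F(y)-F(x))$ with $\psi\in\Sch$. We differentiate it once in $x$ and at most twice in $y$, and apply Schur's test. For the third, use \eqref{smooth}. Now expand $\tilde\chi_iu=\sum_\mu\tilde B_{\mu,i}u$, and use the first bound for $\mu\le\lambda$ and the second for $\mu>\lambda$.
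\end{proof}

\subsection*{The outgoing model}
Fix a system, a large dyadic $R_0$, and $T_0=1/R_0$. Fix $\lambda$, and consider only indices with $R_0<R_i<\lambda/R_0$. Write $\tau_i=\tau_{\lambda,i}$. Split $B_{\lambda,i}^*=Q_i+Q_i^-$, where the symbols of $Q_i$ and $Q_i^-$ are supported in $x\cdot\xi\ge-\frac12|x||\xi|$ and $x\cdot\xi\le\frac12|x||\xi|$ respectively. These operators are uniformly bounded on every $L^s$.

Let $\psi_R(x)=\varphi(x/R)-\varphi(2x/R)$ and $F_R=\psi_R(a-\Id)$. Smooth $F_R$ with $\tau=R/\lambda$ and $\ep=\kappa(R)$, and call the results $G_R$ and $b_R$. With a small $c>0$ depending only on the system, define
$$
P^{\rm ext}=\tfrac12D^2+V_1+\sum_{cR_0/8\le R\le\lambda}b_R^w,\qquad U^{\rm ext}(t)=e^{-itP^{\rm ext}}.
$$
Fix a large $N_1=N_1(d)$. An operator is \emph{negligible} if it is $O(\lambda^{-N_1})$ from $L^s$ to $\B^{N_1}$ for $1\le s\le2$.

\begin{lemma}\label{out}
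Let $\gamma>0$ and let $R_0$ be large enough. For $0<t\le T_0$ put $\sigma=t+\tau_i$. Up to negligible errors, the range of $U^{\rm ext}(t)Q_i$ is localized where
\begin{equation}\label{loc}
c\lambda\sigma\le|x|\le C\lambda\sigma,\qquad\lambda/8\le|\xi|\le8\lambda,
\end{equation}
with $C$ independent of $R_0$. Moreover,
\begin{equation}\label{outdisp}
\norm{Q_j^*U^{\rm ext}(t)Q_i}_{L^1\to L^\infty}\lesssim(\sigma/\tau_i)^\gamma t^{-d/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_i(t,0)$ be the propagator obtained by keeping, at time $t$, only the terms with $R\ge c\lambda\sigma/8$. Its symbol minus $\frac12|\xi|^2$ has size $\ep$ at every scale in $[\lambda^{-2},2\sigma]$, where
$$
\ep=T_0+\sum_{R\ge cR_0/8}\kappa(R)\to0\qquad\text{as }R_0\to\infty .
$$
So \eqref{outdisp} for $U_i$ follows from Lemma \ref{disp} with $\tau=\min(t,\tau_i)$. For $t\le\lambda^{-2}$ we use Bernstein's inequality instead.

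Expand the range of $Q_i$ by \eqref{res} at scale $\tau_i$. Up to $O(\lambda^{-\infty})$, only the points with $|y|\approx R_i$, $\lambda/3\le|\xi|\le3\lambda$ and $y\cdot\xi\ge-\frac34|y||\xi|$ occur. Their trajectories satisfy
$$
|\dot y(t)-\xi(t)|\lesssim\ep\lambda,\qquad|\dot\xi(t)|\lesssim\lambda\sigma^{-1}\kappa(\lambda\sigma)+\br{y(t)} .
$$
Hence $\xi(t)=\xi+O(\ep\lambda)$ and $y(t)=y+t\xi+O(\ep\lambda t)$, so $|y(t)|\approx\lambda\sigma$.

Let $g(t)$ be as in \eqref{gal} with $g(0)=\phi_0^{\tau_i}$. Put
$$
\tilde Z=\tau_i^{1/2}\big(\sigma^{-1}(x-\sigma D),D\big),\qquad\mathcal N_l(t)=\sum_{|\alpha|\le l}\norm{\tilde Z^\alpha g(t)}_2 .
$$
The operators $x-\sigma D$ and $D$ commute with $i\partial_t-\frac12D^2$, and $\sigma^{-1}$ decreases. After rescaling $\sigma$ to $1$, $\tilde Z$ becomes $(x-D,D)$ times $(\tau_i/\sigma)^{1/2}\le1$. Thus \eqref{comm} gives $\mathcal N_l'\le C_l\ep\sigma^{-1}\mathcal N_l$. So $\mathcal N_l\lesssim\lambda$ if $\ep$ is small in terms of $l$. Since $\lambda\tau_i^{1/2}\ge\lambda^{1/2}$, we get
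$$
\norm{(x/(\lambda\sigma))^\alpha(D/\lambda)^\beta g(t)}_2\lesssim\lambda^{1-|\alpha+\beta|/2},\qquad|\alpha+\beta|\le l .
$$
For large $l$ this proves \eqref{loc} for $U_i$, up to any prescribed power of $\lambda^{-1}$.

Finally, $G_R$ is $O(\lambda^{-\infty})$ and rapidly decreasing outside $R/4\le|x|\le4R$. So the omitted terms $b_R^w$ are equally small on the range of $U_i(t,0)Q_i$. Commuting with $Z^\alpha$ shows that the norm of $U^{\rm ext}(t)$ on $\B^{N_1}$ is at most a fixed power of $\lambda$. By the Duhamel formula, $(U^{\rm ext}(t)-U_i(t,0))Q_i$ is negligible.
\end{proof}

\section{Proof of Theorem \ref{main} (i)}\label{sec4}
The case $q=2$ is trivial, so let $2<q<\infty$. If $p>2$, fix $r$ with
\begin{equation}\label{rcond}
2\le r\le q,\qquad r<p,\qquad1/r<1/p+1/q .
\end{equation}
Below, $I$ and $J$ are dyadic subintervals of $[0,1]$, and $\mathbf e_I=|I|^{-1/p}1_I$. For dyadic $\tau\le1$ define
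$$
\norm g_{Y_\tau}=\inf\Big\{\norm c_{\ell^r};\ |g|\le\sum_{|I|\le\tau}c_I\mathbf e_I\Big\},\qquad
\norm g_{Y'_\tau}=\Big\|\Big(\int\mathbf e_I|g|\Big)_{|I|\le\tau}\Big\|_{\ell^{r'}} .
$$
If $p=2$, put $r=2$ and $Y_\tau=Y_\tau'=L^2$. We list the properties needed when $p>2$. First,
\begin{equation}\label{emb}
\Big\|\sum c_I\mathbf e_I\Big\|_{L^p}\lesssim\norm c_{\ell^s},\qquad1\le s<p .
\end{equation}
Indeed, for every $p_1\ge s$, the part with $|I|=2^{-j}$ has $L^{p_1}$ norm at most $2^{j(1/p-1/p_1)}$ times the $\ell^s$ norm of its coefficients. Real interpolation gives \eqref{emb}. Thus the unit ball of $Y_\tau$ is a closed, convex, solid subset of $L^p$. By the Hahn-Banach theorem, for $g\in L^p$,
\begin{equation}\label{dual}
\norm g_{Y_\tau}=\sup\Big\{\int|gg'|;\ \norm{g'}_{Y'_\tau}\le1\Big\}.
\end{equation}
Minkowski's inequality and subdivision of intervals give, for $\tau'\le\tau$,
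\begin{equation}\label{Y3}
\Big\|\Big(\sum g_n^2\Big)^{1/2}\Big\|_{Y_\tau}^2\le\sum\norm{g_n}^2_{Y_\tau},\qquad
\norm g_{Y_\tau}\le\norm g_{Y_{\tau'}}\lesssim(\tau/\tau')^{1/2}\norm g_{Y_\tau}.
\end{equation}
Since $r'\le2$, a dyadic decomposition in $|t-s|$ gives
\begin{equation}\label{Y4}
\iint_{|t-s|\lesssim\tau}|t-s|^{-2/p}|g(t)g'(s)|\,dt\,ds\lesssim\norm g_{Y'_\tau}\norm{g'}_{Y'_\tau}.
\end{equation}
For the same reason, and also when $p=2$,
\begin{equation}\label{Y5}
\sum_{|J|=\tau''}\norm{1_Jg}^2_{Y'_\tau}\le\norm g^2_{Y'_\tau},\qquad\tau''\ge\tau .
\end{equation}
For a standard model, the $TT^*$ argument with \eqref{locdisp}, \eqref{dual} and \eqref{Y4}, followed by the Duhamel formula, gives
\begin{equation}\label{locstr}
\norm{Sv}_{Y_1L^q}\lesssim\norm v_X .
\end{equation}
For $p=2$ we use \cite{KT} instead of \eqref{Y4}.

\begin{proposition}\label{glob}
For every cut-off system,
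$$
\sum_i\sum_{\lambda\ge R_i}\Big(\norm{B_{\lambda,i}u}^2_{Y_{\tau_{\lambda,i}}L^q}+\norm{\Gamma^{(q)}_{\lambda,i}}^2_{Y_{\tau_{\lambda,i}}}\Big)\lesssim\norm{u_0}_2^2 .
$$
\end{proposition}

By the Littlewood-Paley inequality and \eqref{Y3}, the proposition implies
\begin{equation}\label{glob2}
\Big\|\Big(\sum_i\norm{\chi_iu(t)}_q^2\Big)^{1/2}\Big\|_{Y_1}\lesssim\norm{u_0}_2 .
\end{equation}
Choose a system with $\sum\chi_i=1$ on $\Omega$. The supports have bounded overlap, so
\begin{equation}\label{glob3}
\norm u_{Y_1L^q(\Omega)}\lesssim\norm{u_0}_2 .
\end{equation}
By \eqref{emb}, this proves Theorem \ref{main} (i).

\begin{proof}[Proof of Proposition \ref{glob}]
The bound for $\Gamma^{(q)}$ follows from the bound for $\tilde B$ and \eqref{Y3}. We may assume that the system is $\delta$-fine. Choose $\gamma$ with $0<\gamma<1/p+1/q-1/r$, and then $R_0$ as in Lemma \ref{out}.

\textbf{Terms with $R_i\le R_0$ or $R_i\ge\lambda/R_0$.} The finitely many terms with $\delta R_i\lambda<1$ are bounded by Bernstein's inequality. For the others, apply Lemma \ref{local} and \eqref{locstr} on each interval of length $\tau=\delta\tau_{\lambda,i}$, and sum the squares. This gives
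$$
\norm{B_{\lambda,i}u}^2_{Y_\tau L^q}\lesssim\tau^{-1}\big(\norm{B_{\lambda,i}u}^2_{L^2L^2}+\norm{\Gamma^{(2)}_{\lambda,i}}^2_{L^2}\big)+\tau\norm{\chi_iu}^2_{L^2L^2}.
$$
There are finitely many $i$ with $R_i\le R_0$, and for these Proposition \ref{LS} applies. If $R_i\ge\lambda/R_0$, the right side is $O(\norm{\tilde\chi_iu}^2_{L^2L^2})$, and each $i$ occurs for boundedly many $\lambda$.

\textbf{The other terms.} Fix $\lambda$. It suffices to work on $[0,T_0]$. Let $h_i(t,x)$ be test functions, and put $g_i(t)=\norm{h_i(t)}_{q'}$ and $\mathcal G^2=\sum_i\norm{g_i}^2_{Y'_{\tau_i}}$. By \eqref{dual}, it is enough to prove
\begin{equation}\label{goal}
\Big|\sum_i\int\br{u,Q_ih_i}dt\Big|\le e_\lambda\mathcal G,\qquad\text{where }\sum_\lambda e_\lambda^2\lesssim\norm{u_0}_2^2 .
\end{equation}
The operators $Q_i^-$ are treated in the same way with time reversed. Negligible operators contribute $O(\lambda^{-1})\norm{u_0}_2$ to $e_\lambda$, and we omit them. Put
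$$
w(t)=\sum_i\int_0^tU^{\rm ext}(t-s)Q_ih_i(s)\,ds .
$$
We claim that
\begin{equation}\label{w}
\norm w_{L^\infty L^2}\lesssim\mathcal G,\qquad\norm w_{L^2L^2(|x|\le8R)}\lesssim(R/\lambda)^{1/2}\mathcal G\quad(R\le\lambda).
\end{equation}
The quantity $\norm{w(t)}_2^2$ is twice the real part of the sum over $i,j$ of
$$
M_{ij}=\iint_{s<s'<t}\br{Q_j^*U^{\rm ext}(s'-s)Q_ih_i(s),h_j(s')}\,ds\,ds' .
$$
By \eqref{loc}, only the region $s'-s+\tau_i\approx\tau_j$ matters. If $\tau_i\approx\tau_j$, then \eqref{outdisp} and \eqref{Y4} give $|M_{ij}|\lesssim\norm{g_i}_{Y'_{\tau_i}}\norm{g_j}_{Y'_{\tau_j}}$. For $p=2$ we apply instead the retarded estimate of \cite{KT} to the pair $(Q_i^*U^{\rm ext}(t),Q_j^*U^{\rm ext}(t))$. As in \cite{BT}, the dispersive bound for negative times follows by taking adjoints.

If $\tau_i\ll\tau_j$, fix $s'$ and consider
$$
\mathcal Th=\int_{s'-s\approx\tau_j}Q_j^*U^{\rm ext}(s'-s)Q_ih(s)\,ds .
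$$
Let $I$ range over the intervals of length $\tau_i$. Since $Q_i^*U^{\rm ext}(t)Q_i$ is negligible for $|t|\gg\tau_i$, $\mathcal T$ is bounded from $\ell^2_IL^1(I;L^2)$ to $L^2$. By \eqref{outdisp}, it maps $\ell^1_IL^1(I;L^1)$ to $L^\infty$ with norm $O((\tau_j/\tau_i)^\gamma\tau_j^{-d/2})$. Only $O(\tau_j/\tau_i)$ intervals occur. So interpolation and H\"older's inequality give
\begin{align*}
\norm{\mathcal Th_i}_q&\lesssim(\tau_j/\tau_i)^\gamma\tau_j^{-2/p}\Big(\sum_I\Big(\int_Ig_i\Big)^{q'}\Big)^{1/q'}\\
&\lesssim(\tau_j/\tau_i)^{\gamma+1/r-1/q-1/p}\,\tau_j^{-1/p}\norm{1_{|s-s'|\lesssim\tau_j}g_i}_{Y'_{\tau_i}} .
\end{align*}
Integrate against $g_j(s')$ on each interval of length $\tau_j$, and sum using \eqref{Y5}. We obtain
$$
|M_{ij}|\lesssim(\tau_i/\tau_j)^{1/p+1/q-1/r-\gamma}\norm{g_i}_{Y'_{\tau_i}}\norm{g_j}_{Y'_{\tau_j}} .
$$
The exponent is positive, so Schur's test proves the first bound in \eqref{w}.

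For $t$ in an interval $J$ of length $R/\lambda$, only the sources with $t-s+\tau_i\lesssim|J|$ contribute to $w(t)$ on $|x|\le8R$. Apply the first bound to these sources, and sum over $J$ using \eqref{Y5}. This proves the second bound.

Now integrate $\frac d{dt}\br{u,w}$. The left side of \eqref{goal} is at most
$$
|\br{u(T_0),w(T_0)}|+\int|\br{u,(H-P^{\rm ext})w}|\,dt .
$$
By \eqref{loc} and \eqref{smooth},
$$
(H-P^{\rm ext})w=V_2w+\sum_R\Big(\tfrac18(\partial_j\partial_kG_R^{jk})w+\tfrac12D\cdot(F_R-G_R)Dw\Big).
$$
The functions $w$ and $\sum_R(\partial_j\partial_kG_R^{jk})w$ have frequency $\approx\lambda$ and are $O(\mathcal G)$ in $L^\infty L^2$. Their pairings with $u$ or $V_2u$ therefore obey \eqref{goal}.

For the last term, use the system $(\psi_R)$ with an enlargement equal to $1$ on $R/4\le|x|\le4R$, and expand $u$ there as $\sum_\mu\tilde B_{\mu,R}u$. If $\mu\le\lambda$, move the outer derivative onto $\tilde B_{\mu,R}u$. If $\mu>\lambda$, gain a factor $\mu^{-1}$ by differentiating $D\cdot(F_R-G_R)Dw$ once more. By \eqref{smooth},
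$$
|\br{u,D\cdot(F_R-G_R)Dw}|\lesssim\kappa(R)\frac\lambda R\,\Gamma^{(2)}_{\lambda,R}(t)\norm{w(t)}_{L^2(|x|\le8R)} .
$$
Since $\sum_R\kappa(R)<\infty$, \eqref{w} and Proposition \ref{LS} give \eqref{goal}.
\end{proof}

\section{Weighted estimates for the standard models}\label{sec5}
Put $\vt=2/(d+2)$. Let $\rho(x)=c\br x^{-d-1}$ have integral $1$, and let $\rho_M=M^d\rho(M\cdot)$. For a symmetric matrix $A$ with $|A-\Id|\le1/2$, put $u_z(t)=e^{-itAD\cdot D/2}\phi_z$. After a parabolic rescaling, the refined decoupling theorem for the paraboloid gives the following statement.

\begin{theorem}[{\cite[Theorem 4.2]{GIOW}}]\label{RD}
Let $\ep>0$, $M\ge2$ and $m\ge1$. Let $\mathcal Z\subset\{|z|\le M\}$ be $1$-separated, and let $1/2\le|c_z|\le1$. Suppose that each point of $Y\subset[-1,1]\times\R^d$ lies in at most $m$ of the tubes $\{|x-y-tA\xi|\le M^\ep\}$, $(y,\xi)\in\mathcal Z$. Then
$$
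\iint_Y\Big|\sum_{z\in\mathcal Z}c_zu_z\Big|^{p_0}\le C_\ep M^\ep m^{2/d}\,\#\mathcal Z .
$$
\end{theorem}

We use it in the following form, which is essentially that of \cite{CIW}.

\begin{lemma}\label{flat}
For a bounded weight $\omega\ge0$ on $[-1,1]\times\R^d$, put $\omega[z]=\iint\omega(t,x)\rho(x-y-tA\xi)\,dx\,dt$. If $c$ is supported in $|z|\le M$, then
$$
\iint\omega^\vt\Big|\int c(z)u_z\,dz\Big|^2\le C_\ep M^\ep\int\omega[z]^\vt|c(z)|^2dz .
$$
\end{lemma}

\begin{proof}
Averaging over translates of $\mathbb Z^{2d}$ reduces the claim to sums $f=\sum_{\mathcal Z}c_zu_z$. For one term it is H\"older's inequality. The numbers $\omega[z]$ differ by at most a power of $M$. So the terms with $|c_z|\le M^{-C}\max|c|$ are handled by the triangle inequality. The others fall into $O(\log^2M)$ classes on which $|c_z|$ and $\omega[z]$ are constant up to a factor $2$.

Consider one class, normalized so that $1/2\le|c_z|\le1$. Let $g=\sum_{\mathcal Z}\rho(x-y-tA\xi)$. Apply Theorem \ref{RD} on the dyadic level sets where $g\ge1$, and use $|f|\lesssim g$ where $g<1$. This gives
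$$
\iint|f|^{p_0}g^{-2/d}\lesssim M^{C\ep}\#\mathcal Z .
$$
Now apply H\"older's inequality to $\omega^\vt|f|^2=(\omega g)^\vt(|f|^{p_0}g^{-2/d})^{1-\vt}$.
\end{proof}

In the rest of this section $P$ is a standard model, $\Phi_t$ is its flow, and $E\subset[0,1]\times\R^d$ has finite measure. For a positive measure $\mm$ on the set of triples $(t,z,\tau)$ with $0\le t\le1$ and $0<\tau\le1$, we write $|\mm|$ for its mass and
$$
\mm[v]=\int|\br{v(t),\phi_z^\tau}|^2d\mm .
$$

\begin{proposition}\label{multi}
Let $1\le M\le\Lambda$, $\omega=1_E*_x\rho_M$, $\sigma\ge M^{-d-2}$ and $\ep>0$. There is a measure $\mm$, supported in $\tau\ge\sigma^\vt$, with $|\mm|\le C_\ep M^\ep|E|^2/\sigma^2$, such that for all $v$
$$
\iint\omega|Sv|^2\le C_\ep M^\ep\sigma^\vt\big(\norm v_X^2+\mm[Sv]\big).
$$
\end{proposition}

\begin{proof}
We write $v$ for $Sv$, so that $v$ has frequencies $|\xi|\le\Lambda/50$, and put $f=(i\partial_t-P)v$. Let $K$ be a large power of $2$. Constants depend on $K$ only where this is indicated. Let $n$ be the largest integer with $K^n\le c_0M$, where $c_0=c_0(d)$ is small. If $n<1$, then $\sigma\gtrsim_K1$ and we take $\mm=0$. Otherwise put
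$$
\tau_j=K^{-2j},\qquad h_j=\sigma\tau_j^{-1-d/2},\qquad\text{so that }h_j^\vt=\sigma^\vt/\tau_j .
$$
For a weight $W(t,z)\ge0$ define
$$
\Q_j(W,v)=\iint W(t,z)^\vt|\br{v(t),\phi_z^{\tau_j}}|^2dz\,dt .
$$
We construct weights $W_j\le\min(1,h_j)$ for $j=n,\dots,1$. Since $h_n\gtrsim_K1$, we may take $W_n(t,y,\xi)=c_K\omega(t,y)$. We have $\omega(t,x)\lesssim\br{M(x-y)}^{d+1}\omega(t,y)$. So Plancherel's theorem in $\xi$ gives
\begin{equation}\label{start}
\iint\omega|v|^2\lesssim_K\iint\omega(t,y)|\br{v(t),\phi_z^{\tau_n}}|^2dz\,dt\lesssim_K\Q_n(W_n,v).
\end{equation}

Let $1\le j<n$. Fix an interval $I$ of length $\tau=\tau_j$ and a time $t_0\in I$. In Steps 1--3 we rescale $\tau$ to $1$, and we write $\Q$ for the rescaled $\Q_{j+1}$ restricted to $I$. It involves packets of scale $K^{-2}$. Write $z(t)=(y(t),\xi(t))=\Phi_{t-t_0}z$.

\textbf{Step 1: comparison with flat flows.} The rescaled frequency is $\Lambda'=\tau^{1/2}\Lambda\ge K/c_0$. By \eqref{std}, the rescaled symbol satisfies
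\begin{gather*}
|\partial_x^\alpha\partial_\xi^\beta b|\lesssim\tau\qquad(|\alpha|\ge1,\ |\alpha+\beta|\ge2),\\
|\partial_x\partial_\xi^2b|\lesssim\tau/\Lambda',\qquad|\partial_xb|\lesssim\delta\Lambda' .
\end{gather*}
Let $c(z)=\br{v(t_0),\phi_z}$. Cover $\{|\xi|\le\Lambda'/50+1\}$, which contains the support of $c$, by disjoint cubes $\square$ of side $K$ and center $z_\square$. Then $|\xi_\square(t)|\le\Lambda'/2$ on $I$. Let $A_\square=\Id+\partial_\xi^2b(z_\square)$.

Let $r(x,\xi)$ be the first order Taylor remainder of the full symbol at $z_\square(t)$. The difference $r(x,\xi)-r(0,\xi)$ and all its derivatives are $O(\tau\br{(x,\xi)}^2)$. For $|\xi|\le\Lambda'/2$, the function $r(0,\xi)$ is a quadratic form with matrix $\frac12A_\square+O(\tau)$. For $z\in\square$ put
$$
\tilde\phi_z(t)=e^{i\Theta}T_{z_\square(t)}e^{-i(t-t_0)A_\square D\cdot D/2}T_{z_\square}^{-1}\phi_z,
$$
where $\Theta$ is the phase in \eqref{gal} for $z_\square$. By \eqref{gal} and the Duhamel formula, $U(t-t_0)\phi_z-\tilde\phi_z(t)$ is $T_{z_\square(t)}$ applied to a function that is $O_K(\tau)$ in $\Sch$. The points $z_\square(t)$ are $\gtrsim K$ apart, so these errors are almost orthogonal. With $\mathcal Ec=\int c(z)\tilde\phi_z\,dz$ we obtain
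\begin{equation}\label{err}
\norm{v(t)-\mathcal Ec(t)}_2\lesssim_K\tau\norm{v(t_0)}_2+\norm f_{L^1(I;L^2)} .
\end{equation}

\textbf{Step 2: one change of scale.} Let $\mathsf k(y,\xi)=c'K^{-d}\br{(y,\xi/K)}^{-2d-1}$ have integral $1$. Note that $\int\mathsf k\,d\xi\approx\rho$. Define
$$
\A W(z)=\int_I\int W(t,z')\mathsf k(z'-z(t))\,dz'dt .
$$
We claim that, for all bounded $W\ge0$ and all $c$ supported in the union of the cubes,
\begin{equation}\label{one}
\Q(W,\mathcal Ec)\le C_\ep K^\ep\int(\A W)^\vt|c|^2dz,\qquad\norm{\mathcal Ec(t)}_2\lesssim\norm c_{L^2}.
\end{equation}
Let $v_\square=\mathcal E(1_\square c)$ and $F_\square(t,z')=|\br{v_\square(t),\phi_{z'}^{K^{-2}}}|^2$. Then $F_\square=0$ unless $|\xi'-\xi_\square(t)|\le CK$. By the Cauchy-Schwarz inequality,
$$
|\br{\mathcal Ec(t),\phi_{z'}^{K^{-2}}}|^2\lesssim\sum_\square\br{(y'-y_\square(t))/K}^{d+1}F_\square(t,z').
$$
Where $|y'-y_\square(t)|\ge CK$, rapid decay bounds the summand by $C\mathsf k(z'-z(t))\norm c^2_{L^2(\square)}$, for every $z\in\square$. By Jensen's inequality, this part obeys both bounds in \eqref{one}. Elsewhere the bracket is bounded, and the second bound follows from \eqref{res}.

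For the first bound use $F_\square\lesssim K^{-d}(|v_\square|^2*\rho_K)(y')$. Jensen's inequality gives
$$
\iint W^\vt F_\square\lesssim\iint\omega_\square^\vt|v_\square|^2,\qquad
\omega_\square=\rho_K*K^{-d}\int_{|\xi'-\xi_\square(t)|\le CK}W\,d\xi' .
$$
Apply Lemma \ref{flat} in the coordinates $x-y_\square(t)$. By the symbol bounds of Step 1, the axis of $\tilde\phi_z(t)$ is within $O(\tau K^2)=O(1)$ of $y(t)$. Hence $\omega_\square[z]\lesssim\A W(z)$, and \eqref{one} follows.

\textbf{Step 3: truncation of the weight.} Take $W=W_{j+1}$, so that $W^\vt\le K^2h_j^\vt$. Define
$$
W_j(t_0,z)=\min(\A W(z),h_j).
$$
Divide $I$ into $K^2$ equal intervals $J$. Let $Z_j(t_0)$ be the set of $z$ such that
$$
\A(1_JW)(z)\ge K^{-2}h_j
$$
for two intervals $J$ at positive distance from each other. If $z\notin Z_j(t_0)$, there is an interval $J(z)$ with
\begin{equation}\label{oneend}
\A(1_{I\setminus3J(z)}W)(z)\le h_j .
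\end{equation}
Split $c=c_1+c_2+c_3$. Here $c_3$ is the part on $Z_j(t_0)$, $c_1$ is the remaining part where $\A W\le h_j$, and $c_2$ is the rest. We apply the first bound in \eqref{one} to $c_1$. The second bound gives $\Q(W,\mathcal Ec_3)\lesssim K^2h_j^\vt\norm{c_3}_{L^2}^2$.

In $\mathcal Ec_2(t)$, consider first the packets with $t\in3J(z)$. By the second bound in \eqref{one}, they contribute at most
$$
CK^2h_j^\vt\int_I\int1_{3J(z)}(t)|c_2(z)|^2dz\,dt\lesssim h_j^\vt\norm{c_2}^2_{L^2}.
$$
The set of $(t,z)$ with $t\notin3J(z)$ is the disjoint union of the sets $\{t\in I',\ J(z)\subset I''\}$. Here $I',I''$ run over the pairs of dyadic intervals of equal length $\ge K^{-2}$ that do not touch but whose parents do. For each pair apply \eqref{one} to $1_{I'}W$ and $1_{J(z)\subset I''}c_2$, and use \eqref{oneend}. There are $O(\log K)$ lengths, and each interval has $O(1)$ partners. So these terms contribute $O(K^\ep(\log K)^2h_j^\vt\norm{c_2}_{L^2}^2)$. Note that $W_j=h_j$ wherever $c_2\ne0$.

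Add the error \eqref{err}, average over $t_0\in I$, undo the scaling and sum over $I$. With $Z_j=\{(t_0,z);z\in Z_j(t_0)\}$, the result is
\begin{multline}\label{rec}
\Q_{j+1}(W_{j+1},v)\le C_\ep K^{2\ep}\Q_j(W_j,v)\\
+C_K\sigma^\vt\Big(\tau_j\norm v_X^2+\tau_j^{-1}\iint_{Z_j}|\br{v(t),\phi_z^{\tau_j}}|^2dz\,dt\Big).
\end{multline}

\textbf{Step 4: the size of $Z_j$.} In the original variables put
$$
\omega_J[z]=\int_J\int\omega(s,x)\rho\big(\tau_j^{-1/2}(x-y(s))\big)dx\,ds .
$$
We show by downward induction on $j$ that
\begin{equation}\label{iter}
\A(1_JW_{j+1})(z)\le C^{n-j}\tau_j^{-1-d/2}\omega_J[z].
\end{equation}
For $j=n-1$ this follows from $\int\mathsf k\,d\xi\approx\rho$. For smaller $j$, sum the previous case over its subintervals and rescale $\tau_j$ to $1$. This gives
$$
W_{j+1}(t,z')\le C^{n-j-1}K^2\int_J(\omega(s)*\rho_K)(\pi\Phi_{s-t}z')\,ds,\qquad t\in J .
$$
For $|s-t|\le K^{-2}$, the map $\Phi_{s-t}$ preserves measure and, by \eqref{flow}, is uniformly bi-Lipschitz for the norm $|y|+|\xi|/K$. So we may change variables to $\Phi_{s-t}z'$ in the definition of $\A$. Since $\rho_K*\rho\lesssim\rho$, we obtain \eqref{iter}.

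Thus every $z\in Z_j(t_0)$ satisfies $\omega_J[z],\omega_{J'}[z]\ge C^{-n}K^{-2}\sigma$ for two intervals $J,J'$ at positive distance. For $s\in J$ and $s'\in J'$, \eqref{flow} shows that $z\mapsto\tau_j^{-1/2}(y(s),y(s'))$ is injective, with Jacobian $\gtrsim K^{-2d}$. Therefore
$$
\int\omega_J[z]\,\omega_{J'}[z]\,dz\lesssim_K\norm\omega_{L^1(J\times\R^d)}\norm\omega_{L^1(J'\times\R^d)} .
$$
By Chebyshev's inequality,
$$
|Z_j(t_0)|\lesssim_KC^{2n}\sigma^{-2}\norm\omega^2_{L^1(I\times\R^d)} .
$$

Let $\mm$ be the sum over $j$ of the measures $\tau_j^{-1}1_{Z_j}dt\,dz$, placed at $\tau=\tau_j$. Since $\norm\omega_{L^1}=|E|$, we have $|\mm|\lesssim_KnC^{2n}|E|^2/\sigma^2$. Since $W_{j+1}\le1$, the set $Z_j$ is empty unless $h_j\le1$, that is, $\tau_j\ge\sigma^\vt$.

Finally, combine \eqref{start}, \eqref{rec} and $\Q_1(W_1,v)\le K^2\sigma^\vt\norm v_X^2$. As $K^n\le M$, the factors $(C_\ep K^{2\ep})^n$ and $nC^{2n}$ are $O(M^{3\ep})$ when $K$ is large in terms of $\ep$.
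\end{proof}

The parameter $M$ can be as large as $\Lambda$, so we must remove the loss $M^\ep$. We must also replace $\norm v_X$ by a quantity that can be summed over time intervals. Both are done with the following splitting.

\begin{lemma}\label{split}
Let $N\ge2$, and let $\mm$ be supported in $\tau\ge1/N$ with $|\mm|\le N$. There is an operator $0\le\Pi\le1$ such that $v'=U(t)\Pi U(-t)v$ and $v''=v-v'$ satisfy
$$
\norm{v'}_X,\ \norm{v''}_X\le\norm v_X,\qquad\mm[Sv'']\lesssim N^{-1}\norm v_X^2 .
$$
Moreover, $v'(t)=\int c(t,z)U(t)\phi_z\,dz$, where, with $C=C(d)$ and any $q\ge2$,
$$
\int\sup_t|c(t,z)|\,dz\lesssim N^C\norm v_X,\qquad\norm{\Pi U(-t)}_{L^q\to L^2}\lesssim N^{C(1-2/q)} .
$$
\end{lemma}

\begin{proof}
Let $\mathcal H=\int\br{\cdot,\psi}\psi\,d\mm$, where $\psi=U(-t)S\phi_z^\tau$, and put $\Pi=N\mathcal H(1+N\mathcal H)^{-1}$. The bounds in $X$ are clear. We have $\norm{\mathcal H^{1/2}(1-\Pi)}\le N^{-1/2}$ and
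$$
U(-t)v(t)=v(0)-i\int_0^tU(-s)(i\partial_s-P)v\,ds .
$$
So Minkowski's inequality gives the bound on $\mm[Sv'']$.

Next, $\Pi g=N\int\br{(1-\Pi)g,\psi}\psi\,d\mm$. By \eqref{res} and \eqref{gal}, each $\psi$ is a superposition of packets $\phi_z$ whose coefficient has $L^1$ norm $O(\tau^{-d/4})$. This gives the representation of $v'$, and also $\norm{U(t)\Pi}_{L^2\to L^1}\lesssim N^C$. Duality and interpolation with $\norm\Pi\le1$ give the last bound.
\end{proof}

\begin{proposition}\label{key}
Let $N\ge2$, $|E|\le N$, $1/N\le\sigma\le N$ and $q\ge2$. Suppose that $v=Sv$, $(i\partial_t-P)v=f_1+f_2$, and $|\br{v(t),\phi_z^\tau}|\le\bb$ for all $t\in[0,1]$, $z$ and $\tau\le1$. Put
$$
m=\norm v^2_{L^2L^q}+\norm{f_1}^2_{L^2L^q}+\norm{f_2}^2_{L^2L^2}.
$$
Then, with $C=C(d)$,
$$
\iint_E|v|^2\lesssim_\ep N^\ep\sigma^\vt\Big(N^{C(1-2/q)}m+\frac{\bb^2|E|^2}{\sigma^2}\Big)+N^{-\vt/2}\norm v_X^2 .
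$$
\end{proposition}

\begin{proof}
\textbf{High frequencies of the weight.} We first show that there are $c,C>0$, depending only on $d$, such that for all $v$ and all dyadic $M\ge2$
\begin{equation}\label{high}
\Big|\iint(\Delta_M1_E)|Sv|^2\Big|\lesssim N^CM^{-c}\norm v_X^2 .
\end{equation}
The left side vanishes for $M>\Lambda$. Otherwise take the measure of Proposition \ref{multi} for $M$ and the threshold $\sigma'=M^{-c'}$, with $c'$ small. Split $v$ by Lemma \ref{split}, with parameter $CN^2\sigma'^{-3}$. Since $|\Delta_M1_E|\lesssim\omega\le1$, the terms containing $v''$ are $O(M^\ep\sigma'^{\vt/2}\norm v_X^2)$.

For the term $|Sv'|^2$, consider two packets. By \eqref{gal},
$$
\big\|\Delta_M\big(SU(t)\phi_z\cdot\overline{SU(t)\phi_{z'}}\big)\big\|_1
$$
is bounded, and it is $O(M^{-1})$ unless $|y(t)-y'(t)|\le M^{1/2}$ and $|\xi(t)-\xi'(t)|\ge M/4$. By \eqref{flow}, these conditions hold on a set of times of diameter $O(M^{-1/2})$. So this term is $O((N/\sigma')^CM^{-1/2}\norm v_X^2)$. Choosing $c'$ and then $\ep$ small proves \eqref{high}.

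\textbf{An estimate without $M$.} We next find a measure $\mm_\sigma$, supported in $\tau\ge1/N$, such that for all $v$
\begin{equation}\label{noM}
\iint_E|Sv|^2\lesssim_\ep N^\ep\sigma^\vt\big(\norm v_X^2+\mm_\sigma[Sv]\big),\qquad|\mm_\sigma|\lesssim_\ep N^\ep\frac{|E|^2}{\sigma^2} .
\end{equation}
If $|E|\le\sigma$, take $\mm_\sigma=0$ and use \eqref{locstr} with $p=q=p_0$.

If $\sigma<|E|$ and $\sigma\le(\Lambda/2)^{-d-2}$, take
$$
d\mm_\sigma=\sigma^{-\vt}(1_E*_x\rho_\Lambda)(t,y)\,1_{|\xi|\le2\Lambda}\,dt\,dz\qquad\text{at }\tau=\min(1,4\Lambda^{-2}).
$$
The inequality follows as in \eqref{start}, and $|\mm_\sigma|\lesssim\sigma^{-\vt}\Lambda^d|E|\lesssim|E|/\sigma$.

In the remaining case let $M$ be the largest dyadic number not exceeding $\min(\Lambda,N^{C'})$, with $C'$ large. Then $\sigma\ge M^{-d-2}$. Apply Proposition \ref{multi} to $|S_M1_E|\lesssim\omega$, and \eqref{high} to the higher frequencies of $1_E$. This proves \eqref{noM}.

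\textbf{Conclusion.} Split $v$ by Lemma \ref{split} for $\mm_\sigma+\mm_{1/N}$, with parameter $CN^5$. By \eqref{noM} with threshold $1/N$,
$$
\iint_E|Sv''|^2\lesssim N^{-\vt/2}\norm v_X^2 .
$$
To $v'$ we apply \eqref{noM} with threshold $\sigma$. Here $\norm{v'}_X^2\lesssim N^{C(1-2/q)}m$. Since $Sv'=v-Sv''$, we also have $\mm_\sigma[Sv']\lesssim\bb^2|\mm_\sigma|+N^{-5}\norm v_X^2$. The proposition follows.
\end{proof}

\section{Proof of Theorem \ref{main} (ii)}\label{sec6}
Let $\norm{u_0}_2=1$, and let $\bb$ be the supremum of $|\br{u(t),\phi_z^\tau}|$ over $t\in[0,1]$, $z$ and $\tau\le1$. In this section all constants $C$ in exponents depend only on $d$. We prove that, whenever $1/\ep$ is a large integer,
\begin{equation}\label{diag}
\int_0^1\int_\Omega|u|^{p_0}\lesssim_\ep\bb^{2/d-C\ep}.
\end{equation}
Since $2/(dp_0)=1/(d+2)$, this is (ii) for $p=q=p_0$. For $q<p$, (ii) follows by H\"older's inequality with the $L^\infty L^2$ bound. For $p<q$ we use instead (i) for a pair with $p$ close to $2$, or close to $4$ if $d=1$. This gives the stated values of $\theta(p,q)$. By (i) we may assume that $\bb$ is small.

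\textbf{Selection of time intervals.} Fix an admissible pair $(p_1,q_1)$ with $p_1>2$ and $p_0<q_1<\infty$. By \eqref{glob3},
$$
\norm{u(t)}_{L^{q_1}(\Omega)}\le\sum_Ic_I|I|^{-1/p_1}1_I(t),\qquad\norm c_{\ell^{r}}\lesssim1,
$$
for some $r<p_1$. Let $n\approx\bb^{-C}$ be a power of $2$, with $n\ge\bb^{-2}$. Let $\mathcal I$ consist of the $n$ intervals with the largest $c_I$. Write the sum as $g_1+g_2$, where $g_1$ is the part over $\mathcal I$. By \eqref{emb} with $r<s<p_1$, we have $\norm{g_2}_{L^{p_1}}\lesssim\bb^2$ if $C$ is large.

By H\"older's inequality, $\int_\Omega|u|^{p_0}dx\le(g_1+g_2)^{p_1}$. So the times at which $g_1\le g_2$ contribute $O(\bb^2)$ to \eqref{diag}. At any other time $t$, let $I(t)$ be the shortest interval of $\mathcal I$ containing $t$. Then
$$
\norm{u(t)}_{L^{q_1}(\Omega)}\lesssim n|I(t)|^{-1/p_1},\qquad\norm{u(t)}_2=1 .
$$
For large $C$, these two bounds show that the points where $|I(t)|^{d/4}|u|\notin[n^{-C},n^C]$ contribute $O(n^{-2}|I(t)|^{-1})$ to $\int_\Omega|u|^{p_0}dx$. The time integral of this is $O(n^{-1})$. It remains to integrate over the union of the sets
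$$
E_I=\{(t,x)\in I\times\Omega;\ n^{-C}\le|I|^{d/4}|u|\le n^C\},\qquad I\in\mathcal I .
$$

\textbf{Sparse families.} Regard the dyadic intervals as the vertices of a binary tree, with graph distance $\mathrm{dist}$. Put $L_l=\ep^{-l}\log_2n$. The \emph{class} of $I\in\mathcal I$ is the least $l\ge1$ such that at most $n^{l\ep}$ members of $\mathcal I$ lie within distance $L_l$ of $I$. There are at most $1/\ep$ classes. Fix one, and write $L_*=L_{l-1}$.

Choose a maximal subset of this class with mutual distances greater than $2L_*$. The balls of radius $L_*$ about its points are disjoint, and each contains at least $n^{(l-1)\ep}$ members of $\mathcal I$. Hence a ball of radius $L_l/4$ contains at most $n^\ep$ of the chosen points. Replace each chosen point by its ancestor $2L_*$ generations up, or by $[0,1]$ if there is none. Call the resulting set $\mathcal J$.

Every $I$ in the class lies in some $J\in\mathcal J$ with $|I|\ge2^{-4L_*}|J|$. A ball of radius $L_l/8$ contains at most $n^\ep$ members of $\mathcal J$. Put
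$$
N_0=2^{L_*}\ge n,\qquad p=\ep^{-l}/8 .
$$
Let $(p,q)$ be admissible, and take $r=q$ in \eqref{rcond}. Then
\begin{equation}\label{sparse}
N_0^{1-2/q}\le n^{C\ep},\qquad\sup_I\sum_{J\in\mathcal J}2^{-\mathrm{dist}(I,J)/p}\le n^\ep+1 .
\end{equation}
Also $N_0\le n^{C_\ep}$, so logarithms and sufficiently small powers of $N_0$ are $O(n^\ep)$.

Put $\alpha_J(g)=|J|^{1/p-1/2}\norm g_{L^2(J)}$. Suppose that $|g|\le\sum c_I\mathbf e_I$. The ancestor $I$ of $J$ at distance $j$ contributes $2^{-j/p}c_I$ to $\alpha_J(g)$. The descendants at distance $j$ contribute at most $2^{-j(1/q-1/p)}\le2^{-j/p}$ times the $\ell^q$ norm of their coefficients. Hence $\alpha_J(g)^q\lesssim\sum_Ic_I^q2^{-\mathrm{dist}(I,J)/p}$. By \eqref{sparse} and $\#\mathcal J\le n$,
\begin{equation}\label{bessel}
\sum_{J\in\mathcal J}\alpha_J(g)^2\lesssim n^{C\ep}\norm g^2_{Y_1}.
\end{equation}
We also have $\alpha_I(g)\le\norm g_{L^p(I)}$. So \eqref{emb} gives
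\begin{equation}\label{bessel2}
\sum_{|I|=\tau}\alpha_I(g)^q\lesssim\norm g^q_{Y_\tau}.
\end{equation}

\textbf{The estimate on one interval.} Fix $J\in\mathcal J$. It suffices to consider the $O(\log N_0)$ sets
$$
E=\{(t,x)\in J\times\Omega;\ \eta\le|u|<2\eta\},\qquad N_0^{-C}\le\eta|J|^{d/4}\le N_0^C,
$$
with $\eta$ a power of $2$. We have $|E|\le\eta^{-2}|J|$. We may also assume that $|E|\ge N_0^{-C}|J|^{1+d/2}$, since for large $C$ the other sets contribute $O(n^{-1})$ in total.

Take a $\delta$-fine system with $\sum\chi_i=1$ on $\Omega$. Put $\tau_j=2^{-j}\min(|J|,\delta^2)$ and $\lambda_{j,i}=\delta R_i/\tau_j$, and decompose
$$
\chi_iu=\sum_{j\ge0}v_{j,i},\qquad v_{0,i}=S_{\lambda_{0,i}}\chi_iu,\qquad v_{j,i}=B_{\lambda_{j,i},i}u\quad(j\ge1).
$$
For fixed $j\ge1$, each frequency occurs for boundedly many $i$. So Proposition \ref{LS} gives $\sum_i\norm{v_{j,i}}^2_{L^2L^2}\lesssim\tau_j$. Thus the terms with $2^j>N_0^C$, for large $C$, contribute much less than $\eta^2|E|$ to $\iint_E|u|^2$, and we drop them.

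The operators $S_\lambda$, $\Delta_\lambda$ and $\chi_i$ are superpositions of translations or modulations with bounded total mass. Hence all packet coefficients of $v_{j,i}$ are $O(\bb)$. This remains true after the change of variables in Lemma \ref{local}.

For $I\subset J$ with $|I|=\tau_j$, put $E_{i,I}=E\cap(I\times\supp\chi_i)$ and
$$
m_{i,I}=\alpha_I(\norm{v_{j,i}}_q)^2+\alpha_I(\Gamma^{(q)}_{\lambda_{j,i},i})^2+\tau_j\norm{\chi_iu}^2_{L^2(I;L^2)}.
$$
By Lemma \ref{local}, this bounds the quantity $m$ of Proposition \ref{key} after rescaling $I$ to $[0,1]$. Set $m_J=n^{-1}+\sum_{j,i,I}m_{i,I}$. We claim that
\begin{equation}\label{mass}
\sum_{J\in\mathcal J}m_J\lesssim n^{C\ep}.
\end{equation}
The last terms in $m_{i,I}$ sum to $O(\sum_J|J|^2)=O(1)$. For $j=0$, both $\norm{v_{0,i}}_q$ and $\Gamma^{(q)}_{\lambda_{0,i},i}$ are $O(\norm{\tilde\chi_iu}_q)$. These terms are therefore handled by \eqref{bessel} and \eqref{glob2}. For $j\ge1$, fix the pair $(\lambda,i)$, which determines $|I|=\delta\tau_{\lambda,i}$. At most $N_0^C$ intervals $I$ occur with this pair, each for $O(\log N_0)$ intervals $J$. By \eqref{bessel2}, H\"older's inequality and \eqref{sparse}, their total contribution is
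$$
\lesssim n^{C\ep}\Big(\norm{B_{\lambda,i}u}^2_{Y_{\tau_{\lambda,i}}L^q}+\norm{\Gamma^{(q)}_{\lambda,i}}^2_{Y_{\tau_{\lambda,i}}}\Big).
$$
Proposition \ref{glob} now gives \eqref{mass}.

Choose $\sigma=\bb|E|m_J^{-1/2}$. Apply Proposition \ref{key} to each rescaled pair $v_{j,i}$, $E_{i,I}$, with threshold $\sigma\tau_j^{-1-d/2}$ and $N=N_0^C$. For large $C$ its hypotheses hold. After scaling back, the error terms sum to $O(N^{-\vt/2}|J|\log N_0)$. This is smaller than $\eta^2|E|$ by a power of $N_0$, so it can be absorbed. For each $j$ we have $\sum_{i,I}|E_{i,I}|^2\lesssim|E|^2$. Using the Cauchy-Schwarz inequality in $j$ and \eqref{sparse}, we obtain
$$
\eta^2|E|\lesssim n^{C\ep}\sigma^\vt\Big(m_J+\frac{\bb^2|E|^2}{\sigma^2}\Big)\lesssim n^{C\ep}\bb^\vt|E|^\vt m_J^{1-\vt/2}.
$$
Divide by $|E|^\vt$ and raise to the power $(d+2)/d$. This gives
$$
\eta^{p_0}|E|\lesssim n^{C\ep}\,\bb^{2/d}\,m_J^{(d+1)/d}.
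$$
Sum over $\eta$, over $J$ by \eqref{mass}, and over the classes. Since $n\approx\bb^{-C}$, we obtain \eqref{diag}. \qed

\section{Proof of Theorem \ref{main} (iii)}\label{sec7}
Let $h_\alpha$ be the normalized Hermite functions. For large $M$ put
$$
u_0=\sum_{|\alpha|\le M^2}\pm h_\alpha,
$$
with independent random signs. Then $\norm{u_0}_2\approx M^d$. For $|t|\le T$,
\begin{equation}\label{herm}
\norm{u(t)}_{\B^1}\lesssim M\norm{u_0}_2,\qquad\norm{\partial_tu(t)}_2\lesssim M^2\norm{u_0}_2 .
$$
The functions $e^{-itH}h_\alpha$ are orthonormal. By the inequalities of Bessel and Hoeffding, for each $(t,z,\tau)$ the probability that $|\br{u(t),\phi_z^\tau}|>s$ is at most $Ce^{-cs^2}$. By \eqref{herm}, this coefficient is at most $1$ when $|z|+\tau^{-1}\ge M^C$. In the remaining region its Lipschitz constant in $(t,z,\tau)$ is at most a power of $M$. A union bound over a net gives signs for which
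$$
\W_T(u)\lesssim(\log M)^{1/2}.
$$

By \eqref{herm}, all but a small fraction of the mass of $u(t)$ comes from packets $\phi_z$ with $|z|\le CM$. These packets put mass $O(M^d\log M)$ in the bounded set $\R^d\setminus\Omega$, while the total mass is $\approx M^{2d}$. So at least half of the mass lies in $\Omega\cap\{|x|\le C'M\}$. By H\"older's inequality,
$$
\norm{u(t)}_{L^q(\Omega)}\gtrsim M^{-d(1/2-1/q)}\norm{u_0}_2,\qquad|t|\le T .
$$
Thus \eqref{ref} implies $M^{-d(1/2-1/q)}\lesssim(M^{-d}(\log M)^{1/2})^\theta$. Letting $M\to\infty$ gives $\theta\le1/2-1/q$. \qed

\begin{remark}\label{examples}
Let $\varpi>0$ be any function increasing to infinity, and let $q>2$. The following standard constructions show that (i) fails if the second derivatives are allowed an extra factor $\varpi(|x|)$.

(1) Take $a=\Id$ and $V=\frac12\sum_jj^2|x-x_j|^2\varphi(x-x_j)$. If $x_j\to\infty$ fast enough, then $|\partial^\alpha V|\le\varpi(|x|)$ for $|\alpha|\le2$. The Gaussian $e^{-j|x-x_j|^2/2}$ is a quasimode with exponentially small error. So for $|t|\le T$, most of its mass stays in a set of measure $O(j^{-d/2})$. This contradicts (i) as $j\to\infty$.

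(2) Let $d\ge2$, $V=0$ and $x=(x_1,x')$. Take $a^{11}=1+(j/R_j)^2|x'|^2$ on the tube $\{R_j\le x_1\le2R_j,\ |x'|\le\ep_j\}$, cut off to $1$ outside a slightly larger tube. Let the other entries be those of $\Id$. If $R_j\to\infty$ and $\ep_j\to0$ fast enough, the metric is non-trapping, satisfies Assumption \ref{ass} (1) for $|\alpha|\le1$, and obeys $|\partial^2a|\le\varpi(|x|)\br x^{-2}$. Inside the tube,
$$
\exp\Big(i\xi_1x_1-\frac{j\xi_1|x'|^2}{2R_j}-\frac{it}2\Big(\xi_1^2+\frac{(d-1)j\xi_1}{R_j}\Big)\Big)
$$
is an exact solution. Put $\tau=R_j/\lambda$, superpose these solutions over $|\xi_1-\lambda|\le\tau^{-1/2}$ to form a packet in the middle of the tube, and let $\lambda\to\infty$. For a time $\approx\tau$, most of the mass stays in a moving set of measure $O(\tau^{d/2}j^{-(d-1)/2})$. So the constant in (i) is at least $cj^{(d-1)/(dp)}$, for every $j$.
\end{remark}

\end{document}
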